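# Random Holes Are Almost Free: Partial Generalized Dominating Set with Arbitrary Cofinite Sets on Bounded-Treewidth Graphs

Claude

*Autonomous unpublished manuscript*

## Abstract

Greilhuber and Marx determined the optimal running time of partial $(\sigma,\rho)$-domination on bounded-treewidth graphs when each of $\sigma,\rho$ is finite or of the form $\mathbb Z_{\ge c}$. They left out general cofinite sets, whose complexity depends on how small representative sets can be. If a set misses $m$ values, representative sets of size $(m+1)^d$ are known to suffice for a bag of size $d$.

We bound this size in terms of the short additive relations among the missing values. For $m\ge2$ values chosen at random from a large range, the correct size is $(3+o(1))^d$, independently of $m$. For almost all such pairs $\sigma,\rho$, the partial problem can therefore be solved in time $82^{\mathsf{tw}}\cdot|G|^{O(1)}$.

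We also prove two lower bounds for all cofinite $\sigma,\rho$ with $0\notin\rho$, under the Primal Pathwidth Strong Exponential Time Hypothesis. First, no algorithm beats the growth rate of representative sets. Second, if *exactly* $\ell$ vertices must be violated, then the plain dynamic program is optimal. Thus "exactly $\ell$" can have an arbitrarily larger base than "at most $\ell$".

## 1 Introduction

Many graph problems can be solved in time $c^{\mathsf{tw}}\cdot|G|^{O(1)}$ when a tree decomposition of width $\mathsf{tw}$ is given. Since the work of Lokshtanov, Marx, and Saurabh [16], the best possible base $c$ has been found for a long list of problems. The early lower bounds assumed the Strong Exponential Time Hypothesis, for which refutations have now been announced (see [8]). The following weaker hypothesis of Lampis is not affected by them [15].

**Hypothesis 1.1 (PWSETH [14]).** For no $\varepsilon>0$ can 3-SAT be solved in time $(2-\varepsilon)^{\mathsf{pw}}\cdot|I|^{O(1)}$, where $\mathsf{pw}$ is the width of a given path decomposition of the primal graph of the instance $I$.

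**Generalized domination.** Fix $\sigma,\rho\subseteq\mathbb Z_{\ge0}$. Following Telle [19], a set $S\subseteq V(G)$ *satisfies* a vertex $v$ if $|N(v)\cap S|$ lies in $\sigma$ (when $v\in S$) or in $\rho$ (when $v\notin S$). Otherwise $S$ *violates* $v$.

> **$(\sigma,\rho)$-MinParDomSet**
>
> *Input:* A graph $G$ and integers $k,\ell$.
>
> *Question:* Does some set of at most $k$ vertices violate at most $\ell$ vertices?

The case $\ell=0$ is $(\sigma,\rho)$-MinDomSet. In $(\sigma,\rho)$-ExactParDomSet, both occurrences of "at most" are replaced by "exactly".

Greilhuber and Marx [10] proved tight bounds for finite sets and for *simple* cofinite sets, meaning sets $\mathbb Z_{\ge c}$. Their algorithm solves the exact version and their lower bound holds for the minimization version, so the two have the same base for these sets.

**General cofinite sets.** For a cofinite set $\tau$, let $X_\tau=\mathbb Z_{\ge0}\setminus\tau$ be its set of *holes*. Let $M_\tau=\max X_\tau+1$, or $M_\tau=0$ if there are no holes. The plain dynamic program counts neighbors up to $M_\tau$ and has base $M_\sigma+M_\rho+2$.

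Marx, Sankar, and Schepper [17] showed that many of these states can be discarded, and Focke et al. [6] applied this to $(\sigma,\rho)$-domination. How many can be discarded is the open question that led [10] to exclude general cofinite sets. It is measured by the following quantity, an instance of the asymptotic induced matching number of [11].

**Definition 1.2 (Rate).** Let $X\subseteq\mathbb Z_{\ge0}$ be finite. Vectors $a,b\in\mathbb Z_{\ge0}^d$ are *compatible* if $a_i+b_i\notin X$ for all $i$. A subfamily $A'\subseteq A$ *represents* $A$ if every $b$ that is compatible with a member of $A$ is compatible with a member of $A'$. Let $R_d(X)$ be the least number such that every $A\subseteq\mathbb Z_{\ge0}^d$ is represented by a subfamily of at most that size. Set
$$\operatorname{rate}(X)=\sup_{d\ge1}R_d(X)^{1/d}.$$

Let $\operatorname{ap}(X)$ be the number of terms in a longest arithmetic progression in $X$. The arguments of [17] give
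$$\operatorname{ap}(X)+1\le\operatorname{rate}(X)\le|X|+1.$$
These bounds meet only when $X$ is a progression. For a typical set they are $3$ and $|X|+1$.

**Our contribution.** We show that for typical sets the lower bound is essentially the truth. This follows from an upper bound for every $X$ in terms of its additive structure.

**Definition 1.3 (Layering).** A *$K$-short relation* of $X$ is a vector $w\in\mathbb Z^X$ with
$$\sum_x w_x=0,\qquad \sum_x w_x\,x=0,\qquad \sum_x|w_x|\le K|X|.$$
A function $\varphi\colon X\to\mathbb Q$ is *$K$-affine* if $\sum_x w_x\varphi(x)=0$ for every $K$-short relation $w$. A set $Y\subseteq X$ is *$K$-free* if every function $Y\to\mathbb Q$ extends to a $K$-affine function.

A *$K$-layering* is a partition of $X$ into nonempty $K$-free sets $Y_1,\dots,Y_t$ such that some $K$-affine $\varphi$ satisfies $\varphi(x)<\varphi(y)$ whenever $x\in Y_i$, $y\in Y_j$ and $i<j$. Its *cost* is $\sum_j\min(2,|Y_j|)$. Let $\operatorname{lay}_K(X)$ be the minimum cost.

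Constant functions and the identity are $K$-affine, so the partition into singletons gives $\operatorname{lay}_K(X)\le|X|$. If $X$ has no nonzero $K$-short relation, then one layer suffices and $\operatorname{lay}_K(X)\le2$.

**Main Theorem 1.** *For every $\varepsilon>0$ there is a $K$ such that every finite $X\subseteq\mathbb Z_{\ge0}$ satisfies*
$$\operatorname{rate}(X)\le(1+\varepsilon)(\operatorname{lay}_K(X)+1).$$

The small representative sets can be computed. Throughout, $\omega=2.372$ is an upper bound on the exponent of matrix multiplication [21].

**Main Theorem 2.** *For every $\varepsilon>0$ there is a $K$ with the following property. Let $\sigma,\rho$ be fixed cofinite sets, and let $r_\tau=\operatorname{lay}_K(X_\tau)+1$. Given a tree decomposition of width $\mathsf{tw}$, the problem $(\sigma,\rho)$-MinParDomSet can be solved deterministically in time*
$$\big((1+\varepsilon)(r_\sigma^{\omega+1}+r_\rho^{\omega+1})\big)^{\mathsf{tw}}\cdot|G|^{O(1)}.$$
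*For path decompositions, $\omega+1$ can be replaced by $\omega$.*

In the other direction, the rate limits every algorithm, whether or not it uses representative sets.

**Main Theorem 3.** *Let $\sigma,\rho$ be cofinite with $0\notin\rho$, and let $\varepsilon>0$. Under the PWSETH, $(\sigma,\rho)$-MinDomSet cannot be solved in time*
$$(\operatorname{rate}(X_\sigma)+\operatorname{rate}(X_\rho)-\varepsilon)^{\mathsf{pw}}\cdot|G|^{O(1)},$$
*even if a path decomposition of width $\mathsf{pw}$ is given.*

For the exact version we obtain a tight bound for all cofinite sets.

**Main Theorem 4.** *Let $\sigma,\rho$ be cofinite with $0\notin\rho$. Then $(\sigma,\rho)$-ExactParDomSet can be solved in time $(M_\sigma+M_\rho+2)^{\mathsf{tw}}\cdot|G|^{O(1)}$. Under the PWSETH, it cannot be solved in time $(M_\sigma+M_\rho+2-\varepsilon)^{\mathsf{pw}}\cdot|G|^{O(1)}$ for any $\varepsilon>0$.*

**Corollary 1.4 (Typical sets).** *For every $\varepsilon>0$ there is a $c>0$ with the following property. Let each of $X_\sigma,X_\rho$ consist of $0$ and of between $1$ and $c\log N$ independent uniform elements of $[1,N]$. With probability tending to $1$ as $N\to\infty$:*

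1. *both rates lie between $3$ and $3+\varepsilon$;*
2. *$(\sigma,\rho)$-MinParDomSet can be solved with base $82$ for treewidth and base $28$ for pathwidth, and under the PWSETH with no base below $6$;*
3. *under the PWSETH, $(\sigma,\rho)$-ExactParDomSet cannot be solved with base $\sqrt N$.*

| Holes | Upper bound on the rate from [17] | Rate, up to a factor $1+o(1)$ |
|---|---|---|
| $0$ and $m\ge1$ random points | $m+2$ | $3$ |
| $[0,p-1]$ with $p\ge2$, and $m$ random points | $p+m+1$ | $p+1$ |
| $n$ randomly placed intervals of length $p$ | $np+1$ | between $p+1$ and $2p+1$ |

*Table 1. Positions are drawn from $[1,N]$ with $N\to\infty$ (Section 8). By the second row, adding random holes to the condition of $p$-Dominating Set leaves its rate essentially unchanged.*

These results fall short of a complete classification in two ways. We do not determine the rate of every set. Also, where the rate is determined, Main Theorems 2 and 3 fix the optimal base of the minimization problem only up to a polynomial.

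## 2 Technical Overview

### 2.1 The Upper Bound

Suppose there are vectors $u_a,v_b$ of dimension $r$ such that $\langle u_a,v_b\rangle=0$ exactly when $a+b\in X$. Then tensor products and Gaussian elimination give representative sets of size $r^d$. This is the rank-based approach [1], as used in [17].

We obtain a small $r$ by leaving the integers. A count is written as a short formal combination of holes, that is, as a vector of $\mathbb Z^X$. There, a single linear form can take prescribed values on an entire free set, and it contributes only $2$ to the dimension. Our $K$-affine functions are Freiman homomorphisms of high order (see [18]). Related constant-dimensional representations are known for Hamming distance [9].

This lifting is consistent only locally. We therefore cut the integers into small clusters by the random-priority method of [2, 3], and represent each cluster separately. Sumsets of $X$ grow polynomially, so each count lies on a cluster boundary with small probability. This accounts for the factor $1+\varepsilon$.

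### 2.2 The Lower Bounds

We follow the framework of [7, 10]. A variable of a constraint satisfaction problem is carried by a group of state vertices, and adjacent groups are tied together by requirements. As in [10], the requirements are closed under supersets, and a tight budget prevents a solution from exploiting this. The two lower bounds share one reduction and differ only in how values are encoded.

## 3 Preliminaries

We write $[a,b]$ for an interval of integers. A *nice* tree decomposition is rooted, has empty bags at the root and the leaves, and otherwise consists of introduce, forget, and join nodes. Any decomposition can be made nice in polynomial time without increasing its width, and a path decomposition needs no join nodes [4].

Compatibility and representation extend directly to the case where each coordinate $i$ has its own set $X_i$ of holes. If $M$ exceeds all holes, then replacing entries larger than $M$ by $M$ does not affect compatibility.

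An *induced matching* is a list of pairs $(a^i,b^i)$ such that $a^i$ is compatible with $b^j$ if and only if $i=j$.

**Lemma 3.1.** *$R_d(X)$ is the largest size of an induced matching in dimension $d$, and $R_d(X)^{1/d}\to\operatorname{rate}(X)$.*

*Proof.* Each member of a minimal representing subfamily has a compatible vector that is compatible with no other member. This gives an induced matching. Conversely, the vectors $a^i$ of an induced matching are represented by no proper subfamily.

Concatenating the pairs of two induced matchings gives $R_{d+d'}\ge R_dR_{d'}$. The limit follows from Fekete's lemma. ∎

**Lemma 3.2 (following [17]).** $\operatorname{rate}(X)\ge\operatorname{ap}(X)+1$.

*Proof.* Assume $p=\operatorname{ap}(X)\ge1$, and let $y,y+s,\dots,y+(p-1)s$ lie in $X$, with $s\ge1$. By maximality, $y+ps\notin X$.

For $u\in[0,p]^d$, put $a^u_i=u_is$ and $b^u_i=y+(p-u_i)s$. Then $a^u$ is compatible with $b^u$. If $a^u$ is compatible with $b^{u'}$, then $u_i\ge u'_i$ for all $i$. So the words $u$ with any fixed sum give an induced matching. For some sum there are at least $(p+1)^d/(pd+1)$ such words. ∎

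## 4 Small Representative Sets

Fix a nonempty finite set $X$, and let $m=|X|$. For $w\in\mathbb Z^X$, write
$$\Sigma w=\sum_x w_x,\qquad \pi(w)=\sum_x w_x\,x,\qquad \|w\|=\sum_x|w_x|.$$
Let $e_x$ be the unit vector of $x$. For $\varphi\colon X\to\mathbb Q$, write $\langle\varphi,w\rangle=\sum_x w_x\varphi(x)$.

### 4.1 A Representation for Formal Combinations

**Lemma 4.1.** *Let $r=\operatorname{lay}_K(X)+1$. Let $W$ be a finite set of vectors $w\in\mathbb Z^X$ with $\Sigma w=1$ and $\pi(w)\notin X$. There are nonzero vectors $u(w'),v(w'')\in\mathbb Q^r$, defined for all $w',w''\in\mathbb Z^X$ with $\Sigma w'=0$ and $\Sigma w''=1$, such that:*

1. *$\langle u(w'),v(w'')\rangle=0$ if $w'+w''-e_x$ is a $K$-short relation for some $x\in X$;*
2. *$\langle u(w'),v(w'')\rangle\ne0$ if $w'+w''\in W$.*

*Proof.* Take a layering $Y_1,\dots,Y_t$ of minimum cost, and scale its function $\varphi$ to be integer-valued. Let $j(y)$ be the index of the layer containing $y$.

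For each $y\in X$, choose a $K$-affine function $\alpha_y$ that is $1$ at $y$ and $0$ on the rest of its layer. If that layer is a singleton, choose the constant function $1$. For a parameter $z$, define
$$g_y(w)=z^{\,j(y)\langle\varphi,w\rangle}\,\langle\alpha_y,w\rangle.$$

We first show that these functions can interpolate arbitrary values at the unit vectors. We use a leading-term argument of the kind found in [5]. Summing over permutations $\psi$ of $X$, we have
$$\det\big(g_y(e_x)\big)_{y,x}=\sum_\psi\operatorname{sgn}(\psi)\;z^{\sum_y j(y)\varphi(\psi(y))}\prod_y\alpha_y(\psi(y)).$$

If $\psi$ does not preserve every layer, there are $y,y'$ with $j(y)<j(y')$ and $j(\psi(y))>j(\psi(y'))$. Exchanging their images strictly increases the exponent. Hence the largest exponent is attained exactly by the layer-preserving permutations. Among these, only the identity has a nonzero product. The determinant is thus a nonzero Laurent polynomial. Fix a rational $z\ne0$ at which it does not vanish.

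There are now linear combinations $\gamma_x$ of the functions $g_y$ such that $\gamma_x(e_x)=1$ and $\gamma_x(e_{x'})=0$ for $x'\ne x$. Define
$$f(w)=\lambda^{\pi(w)}-\sum_{x\in X}\lambda^x\gamma_x(w).$$
Then $f(e_x)=0$ for all $x$. Adding a $K$-short relation to $w$ changes neither $\pi(w)$ nor any $g_y(w)$, so it does not change $f(w)$.

For $w\in W$, the exponent $\pi(w)$ is not in $X$, so $f(w)$ is a nonzero Laurent polynomial in $\lambda$. Fix a rational $\lambda\ne0$ with $f(w)\ne0$ for all $w\in W$.

It remains to write $f(w'+w'')$ as an inner product. Grouping the terms by layer gives functions $\beta_j\in\operatorname{span}\{\alpha_y:y\in Y_j\}$ with
$$f(w'+w'')=\lambda^{\pi(w')}\lambda^{\pi(w'')}+\sum_{j=1}^t z^{\,j\langle\varphi,w'\rangle}z^{\,j\langle\varphi,w''\rangle}\big(\langle\beta_j,w'\rangle+\langle\beta_j,w''\rangle\big).$$
Each layer contributes two products of a function of $w'$ and a function of $w''$. For a singleton layer, $\beta_j$ is constant, so $\langle\beta_j,w'\rangle=0$ and only one product remains.

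There are $r$ products in total, and their factors are the coordinates of $u(w')$ and $v(w'')$. The first coordinates are powers of $\lambda$, so the vectors are nonzero. ∎

### 4.2 Passing to the Integers

Define
$$P_h=\{\pi(w):w\in\mathbb Z^X,\ \Sigma w=0,\ \|w\|\le2h\}.$$
Then $P_0=\{0\}$, and $P_h+(x-x')\subseteq P_{h+1}$ for all $x,x'\in X$.

Fix $\eta\in(0,1)$. Choose a positive integer $J$ with $e^{\eta J}\ge(e(2J+1))^2$, and set $K=8J$. This $K$ depends only on $\eta$.

**Lemma 4.2.** *Some $h\in[1,2Jm-1]$ satisfies $|P_{h-1}|\ge(1-\eta)|P_{h+1}|$.*

*Proof.* Splitting $w$ into its positive and negative parts gives $|P_h|\le\binom{h+m}{m}^2$. If the inequality failed for every odd $h<2Jm$, then
$$|P_{2Jm}|>(1-\eta)^{-Jm}\ge e^{\eta Jm}\ge(e(2J+1))^{2m}\ge\binom{2Jm+m}{m}^2,$$
a contradiction. ∎

**Definition 4.3 (Chart).** Fix $M>\max X$. A *chart of dimension $r$* over a field $\mathbb F$ consists of a set $\Gamma\subseteq[0,M]$ of *covered* counts and vectors $u_a,v_b\in\mathbb F^r$ such that
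$$\langle u_a,v_b\rangle=0\iff a+b\in X\qquad\text{for all }a\in\Gamma,\ b\in[0,M].$$

**Lemma 4.4.** *Over every sufficiently large prime field, there is a distribution on finitely many charts of dimension $\operatorname{lay}_K(X)+1$ under which each $a\in[0,M]$ is covered with probability at least $1-\eta$.*

*Proof.* Take $h$ from Lemma 4.2, and fix $x_0\in X$. Choose a uniformly random ordering of a finite set of integers that contains all the translates used below. For $a,b\in[0,M]$:

- let $c(a)$ be the first element of $a+P_h$;
- let $c'(b)$ be the first element of $x_0-b+P_h$;
- call $a$ covered if the first element of $a+P_{h+1}$ lies in $a+P_{h-1}$.

Each $a$ is covered with probability $|P_{h-1}|/|P_{h+1}|\ge1-\eta$.

Suppose that $a$ is covered and $a+b=x\in X$. Then $x_0-b=a+(x_0-x)$, and therefore
$$a+P_{h-1}\subseteq x_0-b+P_h\subseteq a+P_{h+1}.$$
All three sets have the same first element, which is also the first element of $a+P_h$. We conclude:
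$$a\text{ covered and }a+b\in X\quad\Longrightarrow\quad c(a)=c'(b).\tag{1}$$

*Equal centers.* Write $c(a)=a+\pi(p_a)$ and $c'(b)=x_0-b+\pi(q_b)$, where $p_a,q_b\in\mathbb Z^X$ have sum $0$ and norm at most $2h$. If $c(a)=c'(b)$, then
$$w_{ab}=-p_a+(e_{x_0}+q_b)$$
has sum $1$ and satisfies $\pi(w_{ab})=a+b$. If moreover $a+b=x\in X$, then $w_{ab}-e_x$ is a $K$-short relation, because its norm is at most $4h+2\le Km$.

Apply Lemma 4.1 with
$$W=\{w_{ab}:c(a)=c'(b),\ a+b\notin X\},$$
and put $\tilde u_a=u(-p_a)$ and $\tilde v_b=v(e_{x_0}+q_b)$. Whenever $c(a)=c'(b)$, we have $\langle\tilde u_a,\tilde v_b\rangle=0$ if and only if $a+b\in X$.

*Different centers.* Assign an invertible rational matrix $T_c$ to each center $c$, and put
$$u_a=T_{c(a)}^{\top}\tilde u_a,\qquad v_b=T_{c'(b)}^{-1}\tilde v_b.$$
For equal centers the inner product is unchanged. For different centers it equals $\tilde u_a^\top T_{c(a)}T_{c'(b)}^{-1}\tilde v_b$. Since $\tilde u_a$ and $\tilde v_b$ are nonzero, this is a nonzero rational function of the matrix entries.

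Choose the matrices so that none of these finitely many functions vanishes. By (1), we obtain a chart over $\mathbb Q$.

There are finitely many orderings. Reducing modulo any sufficiently large prime therefore preserves all the charts. ∎

For $X=\emptyset$ we use the one-dimensional chart with $u_a=v_b=1$ that covers everything.

### 4.3 Computing Representative Sets

**Lemma 4.5.** *Fix finitely many sets of holes and an integer $M\ge1$ exceeding all their elements. Let each of $d$ coordinates use one of these sets $X_i$, and put*
$$D=\prod_i(\operatorname{lay}_K(X_i)+1),\qquad \Lambda=(1-\eta)^{-d}.$$
*Every $A\subseteq[0,M]^d$ is represented by a subfamily of size $O((d+1)\Lambda D)$. Such a subfamily can be computed deterministically in time $\Lambda\,(|A|D^{\omega-1}+D^\omega)\,(d+1)^{O(1)}$.*

*Proof.* Fix the charts of Lemma 4.4 over a common prime field. They have constant total size.

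By averaging, some chart for the first coordinate covers the first entry of at least a $1-\eta$ fraction of $A$. Keep those vectors and continue with the next coordinate. This gives one chart per coordinate and a class of at least $|A|/\Lambda$ vectors whose entries are all covered.

Remove the class and repeat. We obtain a partition of $A$ into at most $1+\Lambda\ln|A|=O((d+1)\Lambda)$ classes.

Consider one class and its charts. Put $U_a=\bigotimes_i u_{a_i}$ for $a$ in the class, and $V_b=\bigotimes_i v_{b_i}$ for $b\in[0,M]^d$. These vectors have dimension $D$, and
$$\langle U_a,V_b\rangle=\prod_i\langle u_{a_i},v_{b_i}\rangle$$
is nonzero exactly when $a$ and $b$ are compatible.

Keep members of the class whose vectors $U_a$ form a basis of the span. If $V_b$ is not orthogonal to some $U_a$, then it is not orthogonal to some basis vector. So at most $D$ members represent the class.

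For a class of size $n$, such a basis can be found in time $O(\lceil n/D\rceil D^\omega)$ by fast Gaussian elimination on successive batches of $D$ vectors [12]. We output the union over all classes. ∎

*Proof of Main Theorem 1.* Lemma 4.5 gives
$$R_d(X)=O\Big((d+1)\Big(\frac{\operatorname{lay}_K(X)+1}{1-\eta}\Big)^d\Big).$$
Apply Lemma 3.1, with $\eta$ chosen so that $(1-\eta)^{-1}\le1+\varepsilon$. ∎

## 5 The Algorithms

From now on, let $M=\max(M_\sigma,M_\rho,1)$.

*Proof of Main Theorem 2.* Choose $\eta$ with $(1-\eta)^{-3}\le1+\varepsilon$, and take the corresponding $K$. We may assume that $\ell\le|V(G)|$ and that the decomposition is nice. For a node $t$, let $B_t$ be its bag, let $V_t$ be the set of vertices appearing at or below $t$, and let $F_t=V_t\setminus B_t$.

**The tables.** Representative sets preserve only extensions in which no bag vertex is violated. We therefore pay for violations in advance.

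A *partial solution* at $t$ is a pair $(S,e)$ with $S\subseteq V_t$ and $e\colon V_t\to\mathbb Z_{\ge0}$ such that $\sum_v e(v)\le\ell$ and $S$ satisfies every $v\in F_t$ with $e(v)=0$. The instance is positive if and only if the root has a partial solution with $|S|\le k$.

The *type* of $(S,e)$ is $(Z,\,|S\cap F_t|,\,\sum_v e(v))$, where $Z=S\cap B_t$. Its *vector* $a\in[0,M]^{B_t}$ is
$$a_v=\begin{cases}M&\text{if }e(v)>0,\\ \min(M,|N(v)\cap S\cap F_t|)&\text{otherwise.}\end{cases}$$
Coordinates in $Z$ use the holes $X_\sigma$, and the others use $X_\rho$.

The *full table* of a type contains the vectors of all partial solutions of that type. At a leaf, the only entry is the empty vector, of type $(\emptyset,0,0)$. The other full tables are unions of the results of the following operations, with types updated accordingly.

- **Introduce $v$.** Choose whether $v$ is selected, and choose $e(v)$. Append the entry $0$ if $e(v)=0$, and $M$ otherwise.
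- **Forget $v$.** Let $Z$ be the selected part of the child's bag. Keep the vectors for which $a_v+|N(v)\cap Z|$ is not a hole of coordinate $v$, and delete that coordinate. If $v\in Z$, add $1$ to the entries of its neighbors, capping at $M$.
- **Join.** For two types with the same $Z$, form all sums of a vector from each table, capping at $M$.

The algorithm applies these operations to the tables stored at the children. It removes duplicates and then shrinks each resulting table by Lemma 4.5.

**Correctness.** We show by induction that every stored table is a representing subfamily of the full table. Representation is transitive and is preserved by unions, so it suffices to check each operation.

At an introduce node, compatibility in the new coordinate does not depend on the old vector.

At a forget node, a vector $a$ survives and becomes compatible with $b$ exactly when $a$ is compatible with the following vector $b'$. We set $b'_v=|N(v)\cap Z|$. For $u\ne v$, we set $b'_u=b_u+1$ if $v\in Z$ and $u\in N(v)$, and $b'_u=b_u$ otherwise. So $a$ can be replaced by a stored vector.

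At a join node, the following are equivalent: the capped sum of $a$ and $a'$ is compatible with $b$; $a$ is compatible with $a'+b$; and $a'$ is compatible with $a+b$. So we can replace first $a$ and then $a'$ by stored vectors.

In particular, a stored table at the root is nonempty exactly when the full table is.

**Running time.** We suppress polynomial factors. Let $\Lambda=(1-\eta)^{-\mathsf{tw}-1}$ and $D_Z=r_\sigma^{|Z|}r_\rho^{|B_t\setminus Z|}$. A stored table has at most $\Lambda D_Z$ vectors. A join produces at most $\Lambda^2D_Z^2$ vectors, and shrinking them takes time $\Lambda^3D_Z^{\omega+1}$. Finally,
$$\sum_{Z\subseteq B_t}D_Z^{\omega+1}=(r_\sigma^{\omega+1}+r_\rho^{\omega+1})^{|B_t|}.$$
At the other nodes, at most $\Lambda D_Z$ vectors are produced, and the time is $\Lambda^2D_Z^\omega$. This proves both bounds. ∎

*Proof of the upper bound in Main Theorem 4.* This is the algorithm of [10] with a different membership test at forget nodes. We keep full tables and omit $e$. Entries of selected vertices are capped at $M_\sigma$, and the others at $M_\rho$. The type records the number of violated vertices in $F_t$. A forget node increases this number where it previously discarded a vector.

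There are $M_\sigma+M_\rho+2$ states per bag vertex. For fixed sizes and violation counts, a join is a convolution with respect to capped addition on two disjoint ranges. Van Rooij's theorem [20, Theorem 2] computes such a convolution on $d$ coordinates in time $(M_\sigma+M_\rho+2)^d\,d^{O(1)}$. ∎

## 6 Intermediate Lower Bounds

Let $\sigma,\rho$ be cofinite with $0\notin\rho$. We reduce from binary constraint satisfaction.

**Theorem 6.1 (Lampis [14]).** *Under the PWSETH, for every $q\ge3$ and $\delta>0$, 2-CSP with domain size $q$ cannot be solved in time $(q-\delta)^{\mathsf{pw}}\cdot|I|^{O(1)}$, even if a path decomposition of width $\mathsf{pw}$ of the primal graph is given.*

### 6.1 Codes

A *word of length $g$* is a triple $(Z,a,b)$ with $Z\subseteq[1,g]$ and $a,b\in[0,M]^g$. Positions in $Z$ use the holes $X_\sigma$, and the others use $X_\rho$. For words $i,j$ with $Z^i=Z^j$, let $\operatorname{viol}(i,j)$ be the number of positions $p$ at which $a^i_p+b^j_p$ is a hole.

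**Definition 6.2.** A *code with defect $\nu$* is a list of words $(Z^i,a^i,b^i)$ such that:

1. the numbers $|Z^i|$, $\sum_pa^i_p$ and $\sum_pb^i_p$ do not depend on $i$;
2. $\operatorname{viol}(i,i)=\nu$ for all $i$;
3. the values $\operatorname{viol}(i,j)$ for $i\ne j$ with $Z^i=Z^j$ are either all larger than $\nu$ or all smaller than $\nu$.

By the last two conditions, each of the pairs $(Z^i,a^i)$ and $(Z^i,b^i)$ determines $i$.

**Lemma 6.3.** *Let $0<\varepsilon<1$. For all sufficiently large $g$, there are*

1. *a code of length $g$ and defect $0$ with more than $(\operatorname{rate}(X_\sigma)+\operatorname{rate}(X_\rho)-\varepsilon)^g$ words, and*
2. *a code of length $g$ with more than $(M_\sigma+M_\rho+2-\varepsilon)^g$ words.*

*Proof.* (1) For each $Z$, take the product of a maximum induced matching for $X_\sigma$ on $Z$ and one for $X_\rho$ on the other positions. Cap all entries at $M$.

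By Lemma 3.1, there is a $\gamma>0$ such that $R_d(X_\tau)\ge\gamma(\operatorname{rate}(X_\tau)-\varepsilon/4)^d$ for all $d$ and both sets $\tau$. The number of words is therefore
$$\sum_d\binom gd R_d(X_\sigma)R_{g-d}(X_\rho)\ge\gamma^2\big(\operatorname{rate}(X_\sigma)+\operatorname{rate}(X_\rho)-\varepsilon/2\big)^g.$$
Conditions 2 and 3 hold with $\nu=0$. Enforcing condition 1 loses a factor of at most $(g+1)(gM+1)^2$.

(2) Use the $M_\sigma+M_\rho+2$ letters $(\tau,u)$, where $\tau$ is one of the symbols $\sigma,\rho$ and $u\in[0,M_\tau]$. Call a letter *low* if $u<M_\tau$.

Take a largest class of strings of length $g$ in which each letter occurs a prescribed number of times. This loses only a factor polynomial in $g$.

Turn each string into a word. The set $Z$ contains the positions with symbol $\sigma$. At a position with letter $(\tau,u)$, put $a_p=u$. Put $b_p=M_\tau-1-u$ if the letter is low, and $b_p=M_\tau$ otherwise.

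Condition 1 holds. Let $\nu$ be the number of low letters in each string. Since $M_\tau-1=\max X_\tau$ whenever low letters with symbol $\tau$ exist, we have $\operatorname{viol}(i,i)=\nu$.

A position counted by $\operatorname{viol}(i,j)$ is low in both strings, so $\operatorname{viol}(i,j)\le\nu$. Suppose equality holds. Then the two strings have the same low positions. At each of them, $M_\tau-1+u^i_p-u^j_p$ is a hole, which implies $u^i_p\le u^j_p$. The sums of these entries agree, so $i=j$. ∎

### 6.2 The Construction with Requirements

Fix a code of length $g$ and defect $\nu$ with $q\ge3$ words. Let $\zeta,\alpha,\beta$ be the three numbers in condition 1.

Let $I$ be a 2-CSP instance with domain $[1,q]$ and path decomposition $B_1,\dots,B_T$. By duplicating bags, we assign each constraint to its own bag containing its two variables.

**The gadgets.** For every $s$ and every variable $y\in B_s$, create a gadget $H_{y,s}$. It has *state vertices* $z_1,\dots,z_g$. Each $z_p$ is adjacent to its own $M$ *left counters* and $M$ *right counters*.

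Let $L^i_{y,s}$ consist of the vertices $z_p$ with $p\in Z^i$, together with the first $a^i_p$ left counters of every $z_p$. Define $R^i_{y,s}$ in the same way, using $b^i$ and the right counters.

Add a clique $Q$ on $M+1$ vertices, adjacent to all counters. If there are $n_H$ gadgets, set
$$k=|Q|+(\zeta+\alpha+\beta)n_H,\qquad \ell=\nu n_H.$$

**The requirements.** A *requirement* lists some vertex sets and asks that $S$ contain at least one of them. Its *scope* is the union of these sets. We impose the following.

- **(R1)** For each gadget, $S$ contains some $L^i_{y,s}$. As a separate requirement, $S$ contains some $R^j_{y,s}$.
- **(R2)** If $y\in B_s\cap B_{s+1}$, then $S$ contains $R^i_{y,s}\cup L^i_{y,s+1}$ for some $i$.
- **(R3)** If a constraint on $y,y'$ is assigned to $B_s$, then $S$ contains $L^i_{y,s}\cup L^j_{y',s}$ for some allowed pair $(i,j)$.

**Lemma 6.4.** *Every set $S\supseteq Q$ that meets the requirements has size at least $k$. There is such a set of size exactly $k$ that violates exactly $\ell$ vertices if and only if $I$ is satisfiable.*

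*Proof.* By (R1), the set $S$ contains at least $\zeta$ state vertices, $\alpha$ left counters, and $\beta$ right counters of each gadget. Hence $|S|\ge k$. Counters and vertices of $Q$ have at least $M$ selected neighbors, so only state vertices can be violated.

Given a satisfying assignment, select $Q$ and all sets $L^i_{y,s}\cup R^i_{y,s}$, where $i$ is the value of $y$. This set meets the requirements, has size $k$, and violates $\nu$ vertices in each gadget.

Conversely, suppose that $|S|=k$ and exactly $\ell$ vertices are violated. All the lower bounds above are then tight. So $S\cap V(H_{y,s})=L^i_{y,s}\cup R^j_{y,s}$ for some $i,j$ with $Z^i=Z^j$. By condition 1 and the remark after Definition 6.2, $S$ contains no other left or right set of this gadget.

The gadget has $\operatorname{viol}(i,j)$ violated vertices. These numbers average to $\nu$, and by condition 3 all deviations from $\nu$ have the same sign. Thus $i=j$ in every gadget.

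By (R2), this index is the same in all gadgets of $y$. By (R3), the indices form a satisfying assignment. ∎

## 7 Replacing Requirements with Gadgets

As in [10], we first turn requirements into clauses. Consider a requirement with scope $U$. For every $Y\subseteq U$ that contains none of the listed sets, create the *clause* $U\setminus Y$. A set $S$ meets the requirement if and only if it intersects all these clauses. Scopes have constant size, so each requirement gives constantly many clauses.

To *guard* a vertex set $C$, we add $k+\ell+1$ new vertices, each with neighborhood exactly $C$. We guard:

- every subset of $Q$ of size $\min\rho$, noting that $1\le\min\rho\le M$;
- the set $C\cup Q_0$ for every clause $C$, where $Q_0\subseteq Q$ is a fixed set of size $\max X_\rho$.

Let $G$ be the resulting graph.

**Lemma 7.1.** *If $I$ is satisfiable, then some set of exactly $k$ vertices violates exactly $\ell$ vertices of $G$. If some set of at most $k$ vertices violates exactly $\ell$ vertices of $G$, then $I$ is satisfiable.*

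*Proof.* For the first claim, use the set from Lemma 6.4. No guard is selected. Guards of the first kind have $\min\rho$ selected neighbors, and guards of the second kind have more than $\max X_\rho$. All guards are therefore satisfied.

For the second claim, let $S$ be such a set. Every group of $k+\ell+1$ guards contains a vertex that is unselected and satisfied.

A guard of the first kind has degree $\min\rho$, so all its neighbors are selected. Hence $Q\subseteq S$. A guard of the second kind then has $\max X_\rho+|S\cap C|$ selected neighbors, which forces $S\cap C\ne\emptyset$.

So $S$ meets all requirements. By Lemma 6.4, it uses its entire budget outside the guards. No guard is selected, and as in the first part all guards are satisfied. The guards thus have no effect on the violations, and Lemma 6.4 shows that $I$ is satisfiable. ∎

**Lemma 7.2.** *If the decomposition of $I$ has width $\mathsf{pw}$, then $G$ and a path decomposition of $G$ of width $g\cdot\mathsf{pw}+O(1)$ can be computed in polynomial time.*

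*Proof.* Put $Q$ in every bag, and let $B_0=B_{T+1}=\emptyset$. After stage $s$, the current bag consists of $Q$ and the state vertices of the gadgets $H_{y,s}$ with $y\in B_s$.

In stage $s\in[1,T+1]$, process the variables of $B_{s-1}\setminus B_s$ first and then those of $B_s$, one at a time. For a variable $y$, do the following, ignoring gadgets that do not exist.

1. Add the right counters of $H_{y,s-1}$, and the state vertices and left counters of $H_{y,s}$.
2. Remove all vertices of $H_{y,s-1}$.
3. Remove the left counters of $H_{y,s}$, unless $y$ occurs in the constraint assigned to $B_s$. In that case, remove them at the end of the stage.

Every scope and every edge not incident to a guard lies in some bag. Each bag has at most $g(\mathsf{pw}+1)+O(1)$ vertices. Finally, for each guard, duplicate a bag containing its neighborhood and add the guard to the copy. ∎

*Proof of Main Theorem 3 and of the lower bound in Main Theorem 4.* Let $c$ be the base claimed by the theorem in question. We have $c\ge3$, and we may assume $\varepsilon<1$. Lemma 6.3 gives a code of some length $g$ with $q>(c-\varepsilon)^g$ words, where $q\ge3$.

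For Main Theorem 3 the code has defect $0$, so $\ell=0$ and we have constructed an instance of $(\sigma,\rho)$-MinDomSet. For Main Theorem 4 we regard $(G,k,\ell)$ as an instance of the exact version.

By Lemmas 7.1 and 7.2, an algorithm with base $c-\varepsilon$ would decide $I$ in time $((c-\varepsilon)^g)^{\mathsf{pw}}\cdot|I|^{O(1)}$. This contradicts Theorem 6.1. ∎

## 8 Random Holes

Let $p_1,\dots,p_n$ be positive integers with sum $m$ and maximum $p$. Set $s_1=0$, and choose $s_2,\dots,s_n$ independently and uniformly from $[1,N]$. Define
$$X=\bigcup_{i=1}^n[s_i,\,s_i+p_i-1].$$

**Lemma 8.1.** *For every integer $K\ge2$ there is a $c>0$ such that, if $m\le c\log N$, the following hold with probability tending to $1$ as $N\to\infty$:*

1. *$\operatorname{lay}_K(X)\le2p$;*
2. *if $p_2=\dots=p_n=1$, then $\operatorname{lay}_K(X)\le\max(p,2)$.*

*Proof.* Call the outcome *bad* if some nonzero $C\in\mathbb Z^n$ satisfies
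$$\sum_iC_i=0,\qquad \sum_i|C_i|\le Km,\qquad \Big|\sum_iC_is_i\Big|\le Km^2.$$
At most $2^n\binom{Km+n}{n}\le(2e(K+1))^m$ vectors satisfy the first two conditions. Each has a nonzero entry $C_i$ with $i\ge2$, so it satisfies the third with probability at most $(2Km^2+1)/N$. For small enough $c$, the probability of a bad outcome tends to $0$.

Suppose the outcome is not bad. Taking differences of unit vectors for $C$ shows that the intervals are disjoint. Let $\varphi(s_i+u)=u$ be the offset of a hole within its interval.

Let $w$ be a $K$-short relation, and let $C_i$ be the sum of its entries on the $i$-th interval. Then
$$\Big|\sum_iC_is_i\Big|=|\langle\varphi,w\rangle|\le Km^2.$$
Hence $C=0$, and so $\langle\varphi,w\rangle=0$. It follows that $\varphi$ and the indicator functions of the intervals are $K$-affine.

For (1), use the $p$ level sets of $\varphi$ as layers. Each meets every interval at most once and is therefore $K$-free.

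For (2), let the first layer consist of all holes with offset at most $1$. The indicators and $\varphi$ span all functions on this layer. If $p>2$, the remaining $p-2$ holes form singleton layers. ∎

Table 1 follows from Lemma 8.1, Main Theorem 1, and Lemma 3.2, because $\operatorname{ap}(X)\ge p$ and any two holes form a progression.

*Proof of Corollary 1.4.* Apply Lemma 8.1 with $p=1$ to both sets, for the values of $K$ supplied by Main Theorems 1 and 2. With probability tending to $1$, both have layering cost at most $2$.

Part 1 follows from Main Theorem 1, used with $\varepsilon/3$, and Lemma 3.2.

For part 2, we have $2\cdot3^{\omega+1}<81.3$ and $2\cdot3^\omega<27.1$. Main Theorem 2, used with error parameter $0.005$, gives the algorithms. Main Theorem 3 gives the lower bound.

For part 3, we have $M_\rho>\sqrt N$ with probability tending to $1$, and Main Theorem 4 applies. ∎
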